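# Thermal Linewidth of End-Chain Spins in Haldane Gap Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The width of the end-chain resonance in Haldane gap materials has been fit with the form $\epsilon+\Lambda Te^{-\Delta/T}$, with $\Lambda$ left free. For the $S=1$ Heisenberg chain we prove, without assuming quasiparticles, that the zero-frequency line of the end magnetization has width at most $Ce^{-cL}+CT|\ln T|^qe^{-\Delta/T}$. The constants do not depend on the length $L$, and $\Delta$ is the exact bulk gap. If the low excitations are ordinary standing waves, the prefactor improves to $T^{3/2}$, so that $\Lambda$ vanishes. We also find the whole low-temperature line shape of a valence bond chain. Its width follows the $T^{3/2}$ law except at a threshold resonance, where $\Lambda=6/\pi$.

## Introduction

An antiferromagnetic chain of integer spins has an excitation gap [1], and cutting it releases a spin at each end [2,3]. The simplest model is the open $S=1$ chain

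$$H=\sum_{j=1}^{L-1}\vec S_j\cdot\vec S_{j+1},\tag{1}$$

with $J=\hbar=k_B=1$ and $\beta=1/T$. The gap of the corresponding ring was recently proved by OpenAI [4]. That proof has since been verified and extended [5–7], but these results concern static properties.

This paper asks how long an end-chain spin keeps its direction at $T>0$. The relevant times and lengths are of order $e^{\Delta/T}$, so they lie beyond any finite order of a low-temperature expansion. We first recall the earlier work and state the main result. We then give the proof, and finally treat a solvable chain that attains the powers of $T$ in our bounds.

## Prediction and Observation of the End-Chain Linewidth

Hagiwara *et al.* [8] observed end-chain spins by ESR in doped NENP. Mitra, Halperin, and Affleck [9] attributed the loss of this signal on warming to thermal magnons. Following their theory, Granroth *et al.* [10] and Meisel [11] described the linewidth in NINAZ by

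$$\mathrm{FWHM}=\epsilon+\Lambda Te^{-\Delta/T}.\tag{2}$$

Here $\epsilon$ comes from the coupling between the two ends, and $\Lambda=35$ mT/K was a fitting parameter. The thermal term is proportional to the rate at which magnons strike an end.

Later numerical studies found edge states in the thermal spectra of Eq. (1) [12] and activated lifetimes for Majorana edge modes [13]. Prethermalization theorems also bound edge lifetimes [14], but they require a small parameter, which Eq. (1) lacks. We know of no earlier proof of an activated lifetime for this chain.

Let $\rho$ be the Gibbs state, $\langle A\rangle=\mathrm{Tr}\,\rho A$, and $\dot A=i[H,A]$. Define

$$(A,B)=\mathrm{Tr}\,\rho^{1/2}A^\dagger\rho^{1/2}B,\qquad \|A\|_T^2=(A,A).$$

The end magnetization and its relaxation function are

$$M_r=S_1^z+\dots+S_r^z,\qquad F(t)=\frac{(M_r(t),M_r)}{(M_r,M_r)}=\int e^{i\omega t}\,d\mu(\omega).$$

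The probability measure $\mu$ is proportional to $\chi''(\omega)\,d\omega/\sinh(\omega/2T)$, where $\chi''$ is the absorptive response of $M_r$. For $|\omega|\ll T$ it is therefore the usual line shape. Throughout, $c$ and $C$ are positive constants that may change from line to line.

**Theorem 1.** *Let $\Delta$ be the limit of the gaps of even Heisenberg rings. There are constants $q,r_0,T_0>0$ such that, for $T\le T_0$, $r_0\le r\le\min(L/2,T^{-3})$, and all real $t$,*

$$1-F(t)\le\Gamma|t|+\delta,\tag{3}$$

$$\Gamma=Ce^{-cL}+CT|\ln T|^q\,e^{-\Delta/T},\qquad \delta=Ce^{-c\sqrt r}+Ce^{-c/T}.$$

Equation (3) bounds the width, because

$$\mu(|\omega|>w)\le2\int\frac{\omega^2\,d\mu}{\omega^2+w^2}=2w\int_0^\infty e^{-wt}[1-F(t)]\,dt\le\frac{2\Gamma}{w}+2\delta .$$

Once $\delta\le1/8$, at least half of the line lies in $|\omega|\le8\Gamma$. Thus Eq. (2) holds as an upper bound, up to logarithms. The theorem allows magnon bound states at the end. Even if they exist, they do not lower the activation energy of $\Gamma$.

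## Static Properties of the Heisenberg Chain

Let $Z_n$ and $Z_n^\circ$ be the partition functions of the open chain and the ring. We use two results of the computer-assisted proof in Ref. [4], in the forms given in Refs. [5,6].

**(I)** Expanding $e^{-\beta H}$ in bond terms gives $Z_n^\circ=\mathrm{Tr}\,K^n$ for $n\ge4$. Here $K$ is a real symmetric integral operator on a space of bond histories. That space has total measure $e^{3\beta}$, and the kernel is bounded by 3.

**(II)** Put $n_i=2304\cdot2^i$, $\beta_i=784\cdot2^i$, and $\eta_i=20^{-2^i}$. For $i\ge0$ and even $m\in[n_i,2n_i]$,

$$\frac{Z^\circ_{2n_i}(\beta_i)}{Z^\circ_{n_i}(\beta_i)^2}\ge1-\eta_i,\qquad \frac{Z^\circ_m(2\beta_i)}{Z^\circ_m(\beta_i)^2}\ge1-\eta_i .$$

In particular, a long even ring has a unique ground state $\Omega$, and its gap $\Delta_n$ is bounded below uniformly. Unless stated otherwise, rings are even, and $\beta$ and all lengths are large.

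The first lemma uses the insertion of local operators into the transfer representation, as in Tasaki [6].

**Lemma 1.**

*(a) One has $Z_n=b(\beta)\lambda^n[1+O(e^{C\beta-cn})]$, where $b(\beta)>0$ and $|\ln\lambda+\beta e_0|\le Ce^{-c\beta}$ for a constant $e_0$.*

*(b) If $A$ acts on the first $m$ sites, then $\langle A\rangle$ is the same in all open chains with at least $m+x$ sites, up to $\|A\|e^{C\beta-cx}$. If $A$ acts on an interval with at least $x$ further sites on each side, then $\langle A\rangle$ is the same to that accuracy in all open chains and rings, wherever the interval lies.*

*(c) In an open chain or ring of $n$ sites, let $\mathcal E$ run over the energies measured from the ground state. For $\beta\ge C\ln n$ and $E\ge0$,*

$$\sum_{\mathcal E\ge E}e^{-\beta\mathcal E}\le n^{C(1+E)}e^{-\beta E},\qquad \#\{\mathcal E\le E\}\le n^{C(1+E)} .$$

*(d) The limit $\Delta$ exists, and $|\Delta_n-\Delta|\le C(\ln n)/n$.*

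*Proof.* Let $E_m$ be the ground energy of a ring. The largest Gibbs weight is at least $\mathrm{Tr}\,\rho^2$ and increases with $\beta$. Hence (II) gives $Z_m^\circ=e^{-\beta E_m}[1+O(\eta_i)]$ for $m=n_i,2n_i$ and $\beta\ge\beta_i$. The first ratio in (II) then gives

$$\beta_i|E_{2n_i}-2E_{n_i}|\le C\eta_i .$$

It follows that $E_{n_i}/n_i=e_0+O(\eta_i)$, and that the first ratio is $1-O(\eta_i)$ throughout $\beta_i\le\beta\le2\beta_i$.

One eigenvalue $\lambda$ of $K$ therefore carries all but a fraction $O(\eta_i)$ of $\mathrm{Tr}\,K^{n_i}$. It is positive, since long odd rings have positive partition functions. It obeys the estimate in (a), and every other eigenvalue has modulus at most $e^{-c}\lambda$.

The Hilbert–Schmidt norm of $K$ is at most $3e^{3\beta}$, and removing a bond changes a partition function by at most a factor $e^{2\beta}$. So, for open chains and even rings,

$$e^{-C\beta}\lambda^m\le Z_m,\ Z_m^\circ\le e^{C\beta}\lambda^m.\tag{4}$$

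Insert an operator $A$ on an interval of $m$ sites, and sum over the histories of the inner bonds. The remaining kernel has the form

$$\mathrm{Tr}\,[A\,e^{-s_0H_m}G_1e^{-s_1H_m}G_2\cdots],\qquad \textstyle\sum_a s_a=\beta,$$

where each $G_a$ is $i$ times a spin component at an end of the interval. Hölder's inequality bounds it by $\|A\|Z_m$. A free end contributes a vector of norm at most $e^{C\beta}$. Consequently, in a system of $n$ sites, replacing a stretch $K^x$ by its leading rank-one term changes $\mathrm{Tr}\,Ae^{-\beta H}$ by at most $\|A\|e^{C\beta-cx}\lambda^n$. With Eq. (4), this proves (a) and (b).

Letting $\beta\to\infty$ in Eq. (4) shows that the ground energies are $ne_0+O(1)$. Hence $\sum e^{-\beta'\mathcal E}\le n^C$ at $\beta'=C\ln n$, and (c) follows.

For (d), the trial state $S_1^z\Omega$ shows that $\Delta_m\le C$. Take even $m\in[n,2n]$ and $\beta=c'n$. By (c), the quantity $\ln[Z_m^\circ(\beta)^2/Z_m^\circ(2\beta)]$ lies between $ce^{-\beta\Delta_m}$ and $n^Ce^{-\beta\Delta_m}$. It also equals $m$ times a function of $\beta$, up to $O(e^{C\beta-cn})$. For small $c'$ this error is much less than $e^{-\beta\Delta_m}$. Thus $|\Delta_m-\Delta_n|\le C(\ln n)/n$, and summing over doublings proves (d). ∎

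We next need a gap for free ends. The proof starts from the monotonicity of $\mathrm{Tr}\,\rho^2$, which Tasaki [6] also applied to free ends.

**Lemma 2.** *There are an integer $d$ and a constant $\gamma>0$ such that the $d$ lowest levels of a long open chain lie within $\epsilon_L\le Ce^{-cL}$ of one another, with a gap of at least $\gamma$ above them.*

Numerical work gives $d=4$ [3]. We will not need this value.

*Proof.* Let $w_1\ge w_2\ge\cdots$ be the Gibbs weights for $n$ sites, and let $p_k=\sum w_m^k=Z_n(k\beta)/Z_n(\beta)^k$. For each fixed $k$, Lemma 1(a) gives

$$p_k=\frac{b(k\beta)}{b(\beta)^k}\,[1+O(e^{-c\beta})]\qquad\text{for }C_k\beta\le n\le\beta^3 .\tag{5}$$

We follow the sequence $\beta_i$ with $n$ in this window. Consecutive windows overlap.

At fixed $n$, $p_2$ increases with $\beta$. The errors in Eq. (5) are summable over $i$, so $p_2$ tends to a limit $u>0$. Since $p_4(\beta)=p_2(2\beta)p_2(\beta)^2$, we have

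$$\sum_m w_m(w_m-u)^2(w_m+2u)=p_4-3u^2p_2+2u^3\longrightarrow0 .$$

Thus $d=1/u$ is an integer, the first $d$ weights tend to $1/d$, and the tail $y=\sum_{m>d}w_m$ tends to zero.

The elementary symmetric function of degree $d+1$ in the weights lies between $cy$ and $y$. It is a polynomial in $p_2,\dots,p_{d+1}$, so it changes by $O(e^{-c\beta})$ when $n$ moves within the window. Doubling $\beta$ at fixed $n$ replaces $w_m$ by $w_m^2/p_2$. Therefore

$$y_{i+1}\le C(y_i+e^{-c\beta_i})^2.$$

Because $y_i\to0$, this gives $y_i\le Ce^{-c\beta_i}$.

Now put $x=p_2-1/d=\sum_{m\le d}(w_m-1/d)^2+O(y)$. Doubling $\beta$ doubles the deviations $w_m-1/d$, up to terms of second order and $O(y)$. Hence $x_{i+1}\ge3x_i-Ce^{-c\beta_i}$ for large $i$. Since $x_i\to0$, this forces $x_i\le Ce^{-c\beta_i}$.

Given $L$, choose $\beta_i$ comparable to $L$ with $L$ in its window. The bounds on $x$ and $y$ give the spread and the gap, respectively. ∎

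Let $P$ project onto these $d$ states, or onto $\Omega$ for a ring, and put $\langle A\rangle_0=\mathrm{Tr}\,PA/\mathrm{Tr}\,P$. Decrease $\gamma$ so that it also bounds the ring gaps.

We use the energy filter of Hastings [15]. Choose a real even $f$ with $|f(s)|\le Ce^{-\sqrt{|s|}}$, whose Fourier transform equals 1 for $|\omega|\le\gamma/4$ and 0 for $|\omega|\ge\gamma/2$. Then

$$\tilde A=\int f(s)A(s)\,ds$$

commutes with $P$, and $\tilde AP=PAP$.

Call $W$ a *bulk operator* if it has approximants $W_x$, supported within distance $x$ of a marked site, with $\|W-W_x\|\le Ce^{-c\sqrt x}$. The same $W_x$ must serve in every chain containing those sites. On a ring of $m$ sites, $W$ will mean $W_{m/4}$. Filtered local operators and their products are bulk operators, by the Lieb–Robinson bound [16].

If the marked site is at distance $x$ from the nearer end of an open chain, then

$$\left|\langle W\rangle_0^{\rm open}-\langle W\rangle_0^{\text{ring of }2x}\right|\le Ce^{-c\sqrt x}.\tag{6}$$

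To see this, take $\beta=c'm$ with $c'$ small. In systems of length comparable to $m$, thermal and ground averages then differ by $O(e^{-cm})$. Lemma 1(b) shows that ground averages on the first $m/2$ sites change by $O(e^{-cm})$ as the length varies from $m$ to $2m$. Summing over doublings reduces the open chain to at most $3x$ sites. The second part of Lemma 1(b), applied to $W_{x/2}$, gives Eq. (6).

**Lemma 3.** *In an open chain, $\|PS_j^zP\|\le Ce^{-c\sqrt j}$ for $j\le(L+1)/2$. Also $\langle\tilde M_r^2\rangle_0\ge c$ for $r_0\le r\le L/2$.*

*Proof.* On a ring the filtered spin annihilates $\Omega$, which is a singlet. Equation (6) with $W=(\tilde S_j^z)^2$ gives the first claim.

For odd $L$ the ground state is a unique triplet [17]. Its $S^z=1$ member has a mirror-symmetric spin profile, so $M_r$ has mean $\frac12+O(e^{-c\sqrt r})$ in that state. For large $r$ this gives $\langle\tilde M_r^2\rangle_0\ge1/(16d)$.

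For even $L$, fix a large $r$ and compare with length $L+1$, as in the proof of Eq. (6). The first claim then extends the bound to larger $r$. ∎

## Thermal Excitations Crossing a Bond

The next lemma replaces the magnon flux. It shows that, among the thermally accessible states, only a polylogarithmic number can disturb a given bond during a time $\beta$. It is a lattice relative of the phase-space compactness of Haag and Swieca [18].

Put $R=\lceil\beta^3\rceil$ and $\ell=\ln\beta$. We call an error *negligible* if it is $O(e^{-c\beta^{3/2}})$.

**Lemma 4.** *Let $W\ge0$ be a bulk operator with positive approximants, such that $\langle W\rangle_0\le Ce^{-c\sqrt m}$ on rings of $m$ sites. Define*

$$\mathcal W=\beta\int_0^\beta W(s)\,ds,\qquad Y=\frac{\sqrt{\mathcal W}}{1+\sqrt{\mathcal W}} .$$

*If the marked site is at least $R$ sites from both ends of an open chain, then $\langle Y\rangle\le\ell^Ce^{-\beta\Delta}$.*

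*Proof.* A change in $\mathcal W$ of norm $\zeta$ changes $Y$ by at most $\sqrt\zeta$. By the Lieb–Robinson bound and Lemma 1(b), we may therefore pass to a ring of $4R$ sites with negligible error. We may also replace $W$ by $(1-P)W(1-P)$, so that $W\Omega=0$ exactly. Shift $H$ so that $H\Omega=0$.

Let $\Pi$ project onto the excited levels below $\Delta+C_1\ell/\beta$. By Lemma 1(c), for large $C_1$ the higher levels have total Gibbs weight at most $e^{-\beta\Delta}$, and $\mathrm{Tr}\,\Pi\le\beta^C$. By Lemma 1(d), every excited level lies above $\Delta-1/\beta$. Since $Y\Omega=0$ and $0\le Y\le1$, it suffices to prove $\mathrm{Tr}\,\Pi Y\le\ell^C$.

*Step 1: an operator that detects the excitation and barely changes its energy.* Put $\eta=e^{-\ell^2}$ and

$$G=\int_{|s|\le\ell^7+1}W(s)\,ds,\qquad Q_0=\frac G{G+\eta},\qquad Q=\int g(s)Q_0(s)\,ds .$$

Here $g$ is a probability density, obtained by rescaling $f^2$, whose Fourier transform vanishes for $|\omega|\ge\ell^{-3}$. Its mass outside $|s|\le\ell^7$ is $O(e^{-c\ell^2})$. Thus $0\le Q\le1$, $Q\Omega=0$, and $Q$ changes energies by at most $\ell^{-3}$.

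Since $\|\dot W\|\le C$, averaging over a time $\sqrt\eta$ gives $W(s)\le G/\sqrt\eta+C\sqrt\eta$ for $|s|\le\ell^7$. Also $(1-Q_0)G(1-Q_0)\le\eta$. Hence $\|W(s)^{1/2}(1-Q_0)\|\le C\eta^{1/4}$ for these $s$. With $k=\lceil\ell^2\rceil$, we obtain

$$\|W^{1/2}(1-Q^k)\|\le k\,\|W^{1/2}(1-Q)\|\le Ce^{-c\ell^2}.\tag{7}$$

*Step 2: counting states at a higher temperature.* Let $\Pi'$ project onto the excited levels below $\Delta+2/\ell$. Choose $\beta'=C_2\ell$ large enough that $\mathrm{Tr}\,e^{-\beta'H}\le2$, using Lemma 1(c). By stationarity,

$$\mathrm{Tr}\,\Pi'Q\le Ce^{\beta'\Delta}\langle Q\rangle_{\beta'}=Ce^{\beta'\Delta}\langle Q_0\rangle_{\beta'} .$$

Up to $O(e^{-c\ell^4})$, the operator $G$ acts on $\ell^8/2$ sites. So does $Q_0$, since the resolvent identity costs only a factor $1/\eta$. Lemma 1(b) lets us evaluate $\langle Q_0\rangle_{\beta'}$ on a ring of about $\ell^8$ sites.

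On that small ring, the ground state contributes at most $\langle G\rangle_0/\eta\le Ce^{-c\ell^4}$. The excited states have total weight at most $\ell^Ce^{-\beta'\Delta}$, by Lemma 1(c,d). Therefore $\mathrm{Tr}\,\Pi'Q\le\ell^C$.

It follows that $\Pi'Q\Pi'$ has at most $2\ell^C$ eigenvalues above $\frac12$. The energy restriction on $Q$ gives $Q^k\Pi=(\Pi'Q\Pi')^k\Pi$. With Eq. (7), there is an operator $N=N\Pi$ such that

$$\operatorname{rank}N\le\ell^C,\qquad\|W^{1/2}\Pi-N\|\le Ce^{-c\ell^2}.$$

*Step 3: evolution for a time $\beta$.* For $0\le s\le\beta$ we have $\|s(H-\Delta)\Pi\|\le C\ell$. So on the range of $\Pi$, the operator $e^{-is(H-\Delta)}$ is within $e^{-\ell^2}$ of its Taylor polynomial of degree $k$.

Consider the vectors $\psi$ in that range with $N(H-\Delta)^j\psi=0$ for $0\le j\le k$. They form a subspace of codimension at most $(k+1)\ell^C$. Each unit vector in it satisfies

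$$\langle\psi|Y|\psi\rangle\le\langle\psi|\mathcal W|\psi\rangle^{1/2}\le C\beta e^{-c\ell^2}.$$

Hence $\mathrm{Tr}\,\Pi Y\le(k+1)\ell^C+\beta^Ce^{-c\ell^2}$, which is bounded by a power of $\ell$. ∎

## End-Chain Spins in the Heisenberg Chain

We need two elementary facts. First, if $A$ is Hermitian and $\omega_{mn}$ are the level differences, then

$$\|A\|_T^2=\sum_{m,n}\frac{w_m+w_n}{2\cosh(\beta\omega_{mn}/2)}\,|A_{mn}|^2\le\langle A^2\rangle.\tag{8}$$

Second, the polar decomposition and the Cauchy–Schwarz inequality give

$$|(D,A)|\le\|A\|\,\|\rho^{1/2}D\rho^{1/2}\|_1\le\|A\|\,\langle|D|\rangle^{1/2}\langle|D^\dagger|\rangle^{1/2}.\tag{9}$$

The trace norm matters here. A mean-square estimate of $D$ would yield only half of the activation energy.

**Proof of Theorem 1.** *Short chains, $L\le4R$.* Matrix elements within the ground multiplet have frequencies at most $\epsilon_L$. By Lemma 3 they contribute at least $ce^{-\beta\epsilon_L}$ to $\|M_r\|_T^2$. The remaining elements contribute at most $2r^2\langle1-P\rangle^{1/2}\le\beta^Ce^{-\beta\gamma/2}$. Since $\epsilon_L\le\gamma/4$, we obtain

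$$1-F(t)\le\epsilon_L|t|+Ce^{-c\beta}.$$

*Long chains, $L>4R$.* Let $\sigma=\tilde M_R$. This is a dressed charge of the kind used in Ref. [19]. Spin conservation makes $\dot M_R$ the current on the single bond $(R,R+1)$. So $I=\dot\sigma$ is a bulk operator, located far from the end.

Choose a constant $a\ge1+\sup\|\sigma P\|$, which is possible by Lemma 3. Then

$$\langle\sigma^2\rangle\ge c,\quad \langle(\sigma-\tilde M_r)^2\rangle\le\delta,\quad\langle I^2\rangle\le Ce^{-c\beta},\quad \mathrm{Prob}(|\sigma|>a)\le Ce^{-c\beta}.\tag{10}$$

Indeed, these bounds hold in the chain of $4R$ sites by Lemmas 1(c), 2, and 3. The operators act on the first $2R$ sites up to negligible errors, so Lemma 1(b) transfers the bounds to length $L$. For the last bound, we transfer a smooth function of $\sigma$ that vanishes for $|\sigma|\le a-1$ and equals 1 for $|\sigma|\ge a$.

The operator $M_r-\tilde M_r$ has no frequencies below $\gamma/4$. Equations (8) and (10), with $1-\operatorname{sech}x\le x^2/2$, therefore give

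$$\|M_r-\sigma\|_T^2\le C\delta,\qquad \langle\sigma^2\rangle-\|\sigma\|_T^2\le\tfrac18\beta^2\langle I^2\rangle\le Ce^{-c\beta}.\tag{11}$$

In particular $\|M_r\|_T^2\ge c$, and

$$1-F(t)=\frac{\|M_r(t)-M_r\|_T^2}{2\|M_r\|_T^2}\le C\|\sigma(t)-\sigma\|_T^2+C\delta.\tag{12}$$

We now replace $\sigma$ by the unitary $U=e^{i\sigma/a}$. Let $\pi_x$ be the spectral projections of $\sigma$. The numbers $(\pi_x(t),\pi_y)$ form a probability distribution of pairs $(x,y)$, and both marginals are the Gibbs distribution of $\sigma$. Write $\mathbb E_t$ for its average. Since $1-\cos v\ge v^2/4$ for $|v|\le2$, and $\|\sigma\|\le CR$, Eq. (10) gives

$$\|\sigma(t)-\sigma\|_T^2\le\mathbb E_t(x-y)^2\le4a^2\,[1-\mathrm{Re}\,(U(t),U)]+Ce^{-c\beta}.\tag{13}$$

At $t=0$, Eq. (11) gives

$$1-(U,U)\le\frac{\mathbb E_0(x-y)^2}{2a^2}\le Ce^{-c\beta}.\tag{14}$$

The derivative of $U$ is

$$\dot U=iUV,\qquad V=\int_0^{1/a}e^{-i\phi\sigma}Ie^{i\phi\sigma}\,d\phi .$$

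We check that Lemma 4 applies to $W=V^2$. The difference $\sigma-M_R=\int f(s)\int_0^s\dot M_R(s')\,ds'\,ds$ is a bulk operator. Rotations generated by $M_R$ do not enlarge supports. The unitary $e^{-i\phi M_R}e^{i\phi\sigma}$ is an ordered exponential of rotated copies of $\sigma-M_R$, so it is also a bulk operator. Hence $V$ is one too.

Next place the marked bond in the middle of an open chain of $m$ sites. There $\sigma$ commutes with $P$ and $\|IP\|\le C\epsilon_m$, so $\|VP\|\le C\epsilon_m$. Equation (6) gives the required bound on $\langle W\rangle_0$ for rings.

For $0\le\tau\le\beta$, let $D=U(\tau)-U=\int_0^\tau\dot U(s)\,ds$. Then $D^\dagger D\le\mathcal W$ and $\|D\|\le2$. The function $\sqrt x/(1+\sqrt x)$ is operator monotone, so

$$|D|\le\frac{3|D|}{1+|D|}\le3Y .$$

Lemma 4 gives $\langle|D|\rangle\le\ell^Ce^{-\beta\Delta}$. The same holds for $D^\dagger$, on replacing $U$ by $U^\dagger$.

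Finally, $F$ is even, so take $t\ge0$. The difference $U(t)-U$ is a sum of at most $1+t/\beta$ time translates of such operators $D$. Equation (9) and stationarity give

$$|(U(t),U)-(U,U)|\le(1+Tt)\,\ell^Ce^{-\beta\Delta}.$$

Together with Eqs. (12)–(14), this proves Eq. (3). ∎

Theorem 1 allows every arriving excitation to flip the end-chain spin. A slow magnon normally has little amplitude at the end, and this lowers the rate further.

Fix $r\ge r_0$ and let $\mathcal T=i[H,\tilde M_r]$ be the torque. Suppose that, for some $\zeta>0$ and every long open chain of $n$ sites, the levels $\mathcal E_1\le\mathcal E_2\le\cdots$ between the ground multiplet and $\Delta+\zeta$ obey

$$\mathcal E_m\ge\Delta+c\,\frac{m^2}{n^2},\qquad\langle m|\,|\mathcal T|\,|m\rangle\le C\,\frac{m^2}{n^3}.\tag{15}$$

These are the energy and the weight near the end of a standing wave $\sqrt{2/n}\,\sin k(x-a_b)$, with $k\sim m/n$ and a finite scattering length $a_b$. Numerical spectra support this picture for the fully polarized magnon states [20]. We have not proved Eq. (15) for the Heisenberg chain.

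**Theorem 2.** *If Eq. (15) holds, then for $T\le T_0$ and $L\ge2r$,*

$$1-F(t)\le\left[Ce^{-cL}+CT^{3/2}e^{-\Delta/T}\right]|t|+Ce^{-c/T},$$

*with constants that may depend on $r$.*

*Proof.* Short chains were treated above. For long chains, replace $M_r$ by $\tilde M_r$, at a cost $O(e^{-c\beta})$. By Eq. (9), the correlation changes at a rate of at most $C\langle|\mathcal T|\rangle$.

Hermitian operators obey $\||A|-|B|\|\le\|A^2-B^2\|^{1/2}$. So Lemma 1(b) lets us evaluate this average at $n=4R$ with negligible error. The ground multiplet contributes $O(\epsilon_n)$, and the levels above $\Delta+\zeta$ contribute at most $\beta^Ce^{-\beta(\Delta+\zeta)}$. The others give at most

$$Ce^{-\beta\Delta}\sum_m\frac{m^2}{n^3}e^{-c\beta m^2/n^2}\le CT^{3/2}e^{-\beta\Delta}.\qquad∎$$

## End-Chain Spins in a Valence Bond Chain

Both powers of $T$ occur in a solvable model. Each site $x\ge1$ holds two spins $\frac12$. They form either a singlet $|0\rangle$, which is an intact valence bond, or a triplet $|\alpha\rangle$, which is a magnon. An unpaired spin-$\frac12$ $\vec s$ sits at the end. With $b_{x\alpha}^\dagger=|\alpha\rangle\langle0|$ and $n_x=\sum_\alpha b_{x\alpha}^\dagger b_{x\alpha}$, take

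$$H=(\Delta+2B)\sum_xn_x-B\sum_{x,\alpha}(b_{x\alpha}^\dagger b_{x+1,\alpha}+{\rm h.c.})+n_1\sum_{j=1/2,\,3/2}u_jP_j .$$

Here $P_j$ projects $\vec s$ and the first magnon onto total spin $j$. We assume $\Delta,B>0$, $-B\le u_j<B$, and $u_{1/2}\ne u_{3/2}$.

The magnon energy is $E=\Delta+2B(1-\cos k)$. Relative to an end with $u_j=0$, the reflection amplitudes are

$$\mathcal R_j=\frac{B+u_je^{-ik}}{B+u_je^{ik}} .$$

The scattering lengths are $a_j=u_j/(B+u_j)$. The value $u_j=-B$ is a threshold resonance, where a bound state is about to form.

**Theorem 3.** *In the half-infinite chain, as $T\to0$, the relaxation function of $s^z$ satisfies, uniformly in $t$,*

$$F(t)=\frac{11}{27}+\frac{16}{27}\,\mathrm{Re}\,e^{-\kappa|t|}+O(\beta^Ce^{-\beta\Delta}),$$

$$\kappa=\frac3{2\pi}\int_\Delta^{\Delta+4B}e^{-\beta E}\left(1-\frac{\mathcal R_{3/2}}{\mathcal R_{1/2}}\right)dE.\tag{16}$$

The rate $\kappa$ has the form found in Baranger's impact theory [21]. The proof uses the fixed order of the magnon spins, which Sachdev and Damle [22] used as a low-temperature approximation. In this model it is exact.

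*Proof.* The magnon positions behave as spinless fermions. The total spin $j$ of $\vec s$ and the first magnon is conserved. In sector $j$ the fermions are free, with a one-particle Hamiltonian $h_j\ge\Delta$ that has potential $u_j$ on site 1.

Put $z=\beta/2+it$, with $t\ge0$. In a finite chain, summing over the magnon number and the other spins gives

$$\mathrm{Tr}\,e^{-\bar zH}s^ze^{-zH}s^z=\frac13\sum_{j,j'}\mathrm{tr}(P_js^zP_{j'}s^z)\,\det\!\left(1+3e^{-\bar zh_j}e^{-zh_{j'}}\right).$$

The formula includes the empty sector correctly, because the spin traces sum to $\frac32$. Within the two multiplets, $\vec s$ acts as $\pm\frac13$ of the total spin. The diagonal traces are therefore $\frac59$ and $\frac1{18}$, and each off-diagonal trace is $\frac49$. This gives the weights $\frac{11}{27}$ and $\frac{16}{27}$.

Write $h=h_{1/2}$ and $h'=h_{3/2}=h+v|1\rangle\langle1|$. Duhamel's formula shows that

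$$X=e^{-\bar zh}e^{-zh'}-e^{-\beta h}$$

obeys $\|X\|_1\le|vz|e^{-\beta\Delta}$ and converges in trace norm as the chain becomes infinite. Also $\|X\|\le2e^{-\beta\Delta}$. With $G(t)=\mathrm{Tr}\,X$, expansion of the logarithm gives

$$\ln\frac{\det(1+3e^{-\bar zh}e^{-zh'})}{\det(1+3e^{-\beta h})}=3G(t)+O(|z|e^{-2\beta\Delta}).\tag{17}$$

In the same way, the two diagonal determinants have ratio $1+O(\beta e^{-\beta\Delta})$. The two off-diagonal determinants are complex conjugates.

Differentiation gives

$$G'=-iv\langle1|e^{-zh'}e^{-\bar zh}|1\rangle,\qquad G''=-v^2\langle1|e^{-zh'}|1\rangle\langle1|e^{-\bar zh}|1\rangle .$$

The spectral measure of $h_j$ at site 1 is

$$d\nu_j=\frac2\pi\,\frac{B^2\sin^2k}{|B+u_je^{ik}|^2}\,dk,\qquad0<k<\pi .$$

Its density is smooth and vanishes quadratically at both band edges, except at $k=0$ in the resonant case. By stationary phase, each factor in $G''$ decays as $t^{-3/2}$, or as $t^{-1/2}$ at resonance. At most one sector is resonant, so $|G''|\le\beta^Ce^{-\beta\Delta}(1+t)^{-2}$. Hence

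$$G(t)=tG'(\infty)+O\!\left(\beta^Ce^{-\beta\Delta}\ln(2+t)\right).$$

As $t\to\infty$, $e^{-ith'}e^{ith}$ tends strongly to the incoming wave operator of the rank-one perturbation. Let $\mathcal G=\langle1|(E+i0-h)^{-1}|1\rangle$. The Lippmann–Schwinger equation gives

$$G'(\infty)=-iv\int\frac{e^{-\beta E}\,d\nu_{1/2}}{1-v\mathcal G}=\int\frac{dE}{2\pi}\,e^{-\beta E}\left(\frac{1-v\bar{\mathcal G}}{1-v\mathcal G}-1\right).$$

Since $1-v\mathcal G=(B+u_{3/2}e^{ik})/(B+u_{1/2}e^{ik})$, this equals $-\kappa/3$.

Equation (17) is thus $-\kappa t$, with an error of at most $\beta^Ce^{-\beta\Delta}(1+te^{-\beta\Delta})$. Equations (18) and (19) below show that $\mathrm{Re}\,\kappa\ge cT^2e^{-\beta\Delta}$. This damping absorbs the growth of the error, which makes the estimate uniform in $t$. ∎

Away from resonance, $\mathcal R_j=e^{-2ika_j+O(k^3)}$ and $E-\Delta=Bk^2+O(k^4)$. With $a_*=a_{3/2}-a_{1/2}\neq0$, Eq. (16) gives

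$$\mathrm{Im}\,\kappa\simeq a_*\,\frac{3T^{3/2}e^{-\Delta/T}}{\sqrt{4\pi B}},\qquad\mathrm{Re}\,\kappa\simeq\frac{3a_*^2}{\pi B}\,T^2e^{-\Delta/T}.\tag{18}$$

More than half of the weight then moves into two narrow satellites. Their displacement is $|a_*|$ times the pressure of the magnon gas. The interval containing half of the line therefore scales as $T^{3/2}e^{-\Delta/T}$, as in Theorem 2.

At resonance, the ratio of the reflection amplitudes tends to $-1$ as $k\to0$, and

$$\kappa\simeq\frac3\pi\,Te^{-\Delta/T}.\tag{19}$$

The broadened part of the line is now a Lorentzian whose FWHM has the form of Eq. (2), with $\Lambda=6/\pi$ independent of the couplings. So the power of $T$ in Theorem 1 cannot be raised for gapped valence bond chains in general.

In this model, then, the low-temperature value of $\Lambda$ is either zero or $6/\pi$. For $g=2$ the latter corresponds to 1.4 T/K, about forty times the value fitted in NINAZ [11]. This suggests nonresonant ends, and a fit with $T^{3/2}e^{-\Delta/T}$ instead.

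The comparison is only indicative. Our theorems concern the end magnetization of isotropic chains in zero field, whereas ESR needs anisotropy to separate that response from the response of the magnons. For Eq. (1), a proof of Eq. (15) and a lower bound on the width remain open.

## References

1. F. D. M. Haldane, Phys. Rev. Lett. **50**, 1153 (1983).
2. I. Affleck, T. Kennedy, E. H. Lieb, and H. Tasaki, Phys. Rev. Lett. **59**, 799 (1987).
3. T. Kennedy, J. Phys.: Condens. Matter **2**, 5737 (1990); S. R. White and D. A. Huse, Phys. Rev. B **48**, 3844 (1993).
4. OpenAI, *The periodic spin-one Haldane gap*, OpenAI Math Release preprint (24 September 2026).
5. S. Lu, arXiv:2611.11049.
6. H. Tasaki, arXiv:2610.34330.
7. T. Grover, arXiv:2611.07400.
8. M. Hagiwara, K. Katsumata, I. Affleck, B. I. Halperin, and J. P. Renard, Phys. Rev. Lett. **65**, 3181 (1990).
9. P. P. Mitra, B. I. Halperin, and I. Affleck, Phys. Rev. B **45**, 5299 (1992).
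10. G. E. Granroth *et al.*, arXiv:cond-mat/9710161.
11. M. W. Meisel, arXiv:cond-mat/9809077.
12. J. Becker *et al.*, Phys. Rev. B **96**, 060403 (2017).
13. N. Tausendpfund, A. Mitra, and M. Rizzi, arXiv:2501.11121.
14. D. V. Else, P. Fendley, J. Kemp, and C. Nayak, Phys. Rev. X **7**, 041062 (2017).
15. M. B. Hastings, arXiv:1008.5137.
16. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
17. E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).
18. R. Haag and J. A. Swieca, Commun. Math. Phys. **1**, 308 (1965).
19. S. Bachmann, A. Bols, W. De Roeck, and M. Fraas, Commun. Math. Phys. **375**, 1249 (2020).
20. J. Lou, S. Qin, T.-K. Ng, Z. Su, and I. Affleck, arXiv:cond-mat/9909388; H. Ueda and K. Kusakabe, arXiv:1104.3633.
21. M. Baranger, Phys. Rev. **112**, 855 (1958).
22. S. Sachdev and K. Damle, Phys. Rev. Lett. **78**, 943 (1997).
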